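\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Poincar\'e--Bendixson theorem for Fuchsian meromorphic connections with real periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abate and Rakhimov classifying the $\omega$-limit sets of simple geodesics of Fuchsian meromorphic connections with real periods. We cover the closure of the geodesic with Euclidean triangles and show that it leaves only finitely many gaps on the sides it crosses. It follows that a simple geodesic which is not periodic and does not tend to a pole is dense in a finite union of polygons. No earlier Poincar\'e--Bendixson theorem is used, and the same argument gives the result of Kholikova and Eralieva that transversally Cantor-like limit sets do not occur.
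\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a compact connected Riemann surface. A \emph{meromorphic connection} $\nabla$ on $S$ is a $\mathbb{C}$-linear operator taking germs of meromorphic vector fields to germs of meromorphic $1$-forms with values in $TS$, and such that $\nabla(hX)=dh\otimes X+h\nabla X$. In a local coordinate $z$ it is described by the meromorphic function $f$ for which $\nabla\partial_z=f\,dz\otimes\partial_z$. The poles of these functions, called the \emph{poles} of $\nabla$, form a finite set $\Sigma$. A \emph{geodesic} is a non-constant real curve $\sigma$ in $S^o:=S\setminus\Sigma$ solving $\nabla_{\sigma'}\sigma'=0$.

The problem of describing the $\omega$-limit sets of geodesics was first studied by Abate and Tovena \cite{AT} on the Riemann sphere, and then by Abate and Bianchi \cite{AB} in every genus. Abate and Rakhimov \cite{AR} obtained a shorter list of possibilities when $\nabla$ is \emph{Fuchsian}, that is, all its poles are simple, and has \emph{real periods}, that is, its monodromy lies in $S^1$. Their proof starts from the general classification of \cite{AB}, which rests on the construction of a smooth line field tangent to the geodesic and on Hounie's theorem on minimal sets \cite{H}. Two cases of that classification are then eliminated by means of a detailed analysis near the poles, a generalized Teichm\"uller formula and a study of ring domains. Recently Kholikova and Eralieva \cite{KE}, also building on \cite{AB}, eliminated one more case. The aim of this paper is to prove the final classification directly, using none of these results.

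To state it we need a little terminology; more is given in Section~\ref{s:prelim}. A \emph{saddle connection} is a maximal geodesic tending to a pole at both ends. A \emph{graph of saddle connections} is a connected graph in $S$ having poles as vertices and disjoint simple saddle connections as arcs. An arc lying on no cycle of the graph is a \emph{spike}.

\begin{theorem}\label{t:main}
Let $\nabla$ be a Fuchsian meromorphic connection with real periods on a compact Riemann surface $S$, let $\sigma\colon[0,\varepsilon)\to S^o$ be a maximal simple geodesic, and let $W$ be its $\omega$-limit set. Then one of the following holds:
\begin{enumerate}
\item $W$ is a pole of $\nabla$;
\item $\sigma$ is periodic;
\item both the interior and the boundary of $W$ are non-empty, and every component of $\partial W$ is a graph of saddle connections with at least one pole and no spikes;
\item $W=S$.
\end{enumerate}
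In the last two cases $W$ is a finite union of convex Euclidean polygons, and it contains $\sigma$.
\end{theorem}

The main theorem of Abate and Rakhimov \cite[Theorem 1.1]{AR} has the same hypotheses and allows a fifth alternative, that $W$ is a transversally Cantor-like geodesic set. It is therefore a consequence of Theorem~\ref{t:main}. That the fifth alternative never occurs is \cite[Theorem 1.2]{KE}.

The proof has one main step, Proposition~\ref{p:gaps}. Cover the closure $K$ of $\sigma$ with Euclidean triangles, and consider the gaps that $K$ leaves on the sides crossed by $\sigma$. With finitely many exceptions, a gap can be pushed across a triangle onto another gap. This cannot be repeated forever: the lengths of the gaps would tend to zero, whereas two disjoint half-lines in the plane cannot approach each other indefinitely. So there are only finitely many gaps. This makes $W$ a finite union of polygons, and the description of $\partial W$ follows by a parity argument.

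The closest earlier argument is in \cite[Section 4]{KE}, where the contradiction coming from an infinite chain of shrinking gaps already appears. There the limit set is assumed to be Cantor-like, the gaps are moved by the return map to one transversal, and this map is controlled by sorting the return arcs into isotopy classes. Our contribution is to use the sides of a triangulation instead. Then no recurrence has to be known in advance, each move takes place in a plane triangle, and the argument yields the whole classification. Following complementary regions in this way is a standard device for geodesic laminations on hyperbolic surfaces (see \cite{CB}). For trajectories of quadratic differentials the conclusion of Theorem~\ref{t:main} is classical (see \cite[\S 11]{St}), and related results on simple geodesic rays in polyhedra are due to Itoh, Rouyer and V\^{\i}lcu \cite{IRV}.

Section~\ref{s:prelim} introduces the flat metric, and Section~\ref{s:poles} contains the two facts about poles that we need. The gaps are counted in Section~\ref{s:gaps}, and Theorem~\ref{t:main} is deduced in Section~\ref{s:PB}.

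\section{Preliminary notions}\label{s:prelim}

In this section we fix notation, mostly following \cite{AT,AR}. If $\nabla\partial_z=f\,dz\otimes\partial_z$, the geodesic equation in the coordinate $z$ reads
\begin{equation}\label{e:geod}
z''+f(z)(z')^2=0.
\end{equation}
A \emph{local isometry} of $\nabla$ is a holomorphic chart $J$ on $S^o$ with $J''/J'=f$; this condition does not depend on the coordinate $z$. By \eqref{e:geod}, in such a chart the geodesics are the affinely parametrized segments. Local isometries $J_\alpha$ exist near every point of $S^o$, and on overlaps $J_\alpha=a_{\alpha\beta}J_\beta+b_{\alpha\beta}$ with locally constant coefficients. The class of $\{a_{\alpha\beta}\}$ in $H^1(S^o,\mathbb{C}^*)$ is the \emph{monodromy} of $\nabla$.

\begin{definition}
The connection $\nabla$ has \emph{real periods} if its monodromy lies in $S^1$, that is, if the $J_\alpha$ can be rescaled so that $|a_{\alpha\beta}|=1$ for all $\alpha$, $\beta$.
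\end{definition}

From now on $\nabla$ is Fuchsian with real periods. The length elements $|dJ_\alpha|$ then define a flat metric on $S^o$ with the same geodesics as $\nabla$. Lengths and areas refer to this metric, and all geodesics have unit speed. We use the same letter for a geodesic and its image.

\begin{definition}
Two geodesic arcs \emph{cross} if they pass through a common point with non-parallel tangent vectors. A geodesic $\sigma$ is \emph{simple} if it does not cross itself, and \emph{periodic} if $\sigma(s)=\sigma(t)$ and $\sigma'(s)=\sigma'(t)$ for some $s<t$. The \emph{$\omega$-limit set} of $\sigma\colon[0,\varepsilon)\to S^o$ is the set of all limits in $S$ of sequences $\sigma(t_n)$ with $t_n\to\varepsilon$.
\end{definition}

A simple geodesic is periodic or injective. Indeed, if $\sigma(s)=\sigma(t)$ and $\sigma'(s)=-\sigma'(t)$, then $\sigma(s+u)=\sigma(t-u)$ for all $u$ between $0$ and $t-s$, and $\sigma'$ would vanish at $(s+t)/2$.

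\begin{definition}
A \emph{conical disc} centered at $q\in S$ is a neighbourhood of $q$ isometric to a ball about the apex of a Euclidean cone, with $q$ corresponding to the apex. (If $q\in S^o$, this is an ordinary disc.) A \emph{convex polygon} in $S$ is an embedded, locally isometric copy of a compact convex plane polygon with non-empty interior; poles are allowed at its corners only. A \emph{triangle} is a convex polygon with three corners.
\end{definition}

\section{Local behaviour near the poles}\label{s:poles}

The following lemma is known (see \cite{R} and \cite[Section 3]{AR}); we include a short proof.

\begin{lemma}\label{l:poles}
Let $p$ be a pole of $\nabla$ and $\rho$ the residue of $f\,dz$ at $p$. Then $\rho$ is real, and:
\begin{enumerate}
\item if $\rho>-1$, then $p$ is the center of a conical disc;
\item if $\rho\le-1$, then a geodesic whose $\omega$-limit set contains $p$ tends to $p$.
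\end{enumerate}
\end{lemma}

\begin{proof}
In a coordinate $z$ centered at $p$ write $f=\rho/z+F'$, with $F$ holomorphic and $F(0)=0$. Up to constant factors, the local isometries are the primitives of $z^\rho e^{F}$. The monodromy around $p$ is thus $e^{2\pi i\rho}$, and $\rho$ is real. Termwise integration gives a primitive $z^{\rho+1}H(z)/(\rho+1)$ with $H(0)=1$ if $\rho>-1$, and a primitive $\log z+H(z)$ if $\rho=-1$, where $H$ is holomorphic. Taking $zH^{1/(\rho+1)}$, respectively $ze^{H}$, as a new coordinate, we may assume that $F\equiv0$ whenever $\rho\ge-1$.

If $\rho>-1$, the length element is a multiple of $|z|^\rho|dz|$, which is that of a cone of angle $2\pi(\rho+1)$.

If $\rho\le-1$, there is a disc $D=\{|z|<r\}$ on which $\operatorname{Re}(1+\rho+zF')\le0$. Along a geodesic in $D$ put $u=z/z'$. By \eqref{e:geod},
\[
u'=1+\rho+zF'(z),\qquad (\log|z|)'=\frac{\operatorname{Re}u}{|u|^2}.
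\]
In particular $\operatorname{Re}u$ is non-increasing. A geodesic accumulating at $p$ must at some time be in $D$ with $(\log|z|)'<0$. From that time on $\operatorname{Re}u$ stays negative, so $|z|$ decreases and the geodesic remains in $D$. Since it accumulates at $p$, we get $|z|\to0$.
\end{proof}

\begin{corollary}\label{c:finite}
Let $\sigma\colon[0,\varepsilon)\to S^o$ be a maximal geodesic not tending to a pole, and $K$ its closure in $S$. Then:
\begin{enumerate}
\item every point of $K$ is the center of a conical disc;
\item every geodesic $\lambda\colon[0,l)\to K$ with $l<\infty$ tends to a point $q\in K$, and it ends with a radius of a conical disc centered at $q$;
\item $\varepsilon=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{l:poles} gives (1). In (2), $\lambda$ accumulates at some $q\in K$, and having finite length it converges to $q$. In a cone, a geodesic converging to the apex is radial. Finally, if $\varepsilon$ were finite then $\sigma$ would converge by (2), and by maximality its limit would be a pole.
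\end{proof}

\section{Finiteness of the gaps}\label{s:gaps}

Throughout this section $\sigma$ is a maximal simple geodesic which is not periodic and does not tend to a pole. Thus $\sigma$ is injective and defined on $[0,\infty)$. We denote by $W$ its $\omega$-limit set and by $K=\sigma\cup W$ its closure.

\subsection{Triangles}
We begin with a standard construction.

\begin{lemma}\label{l:triangles}
Some neighbourhood of $K$ is the union of finitely many triangles, any two of which meet only in common vertices and common sides, and such that $\sigma(0)$ is a vertex.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:finite}(1), each point of $K$ has a neighbourhood made of finitely many triangles with a vertex at that point. Hence finitely many triangles $\Delta_1,\dots,\Delta_m$ cover a neighbourhood of $K$, with $\sigma(0)$ a vertex of $\Delta_1$. The sides of all the $\Delta_j$ meet a given $\Delta_i$ in finitely many points and segments. Cut $\Delta_i$ along the straight lines containing these segments, and discard the pieces lying in some $\Delta_j$ with $j<i$. This leaves finitely many convex polygons with disjoint interiors and union $\bigcup_i\Delta_i$. Mark all their corners, and join an interior point of each polygon to every marked point on its boundary.
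\end{proof}

We fix these triangles; from now on the words \emph{triangle}, \emph{side} and \emph{vertex} refer to them. Every pole in $K$ is a vertex. Being injective, $\sigma$ is at a vertex for the last time at some $t_0\ge0$. Removing $\sigma|_{[0,t_0)}$ does not change $W$ and does not enlarge $K$, so we may assume that
\begin{equation}\label{e:vertex}
\sigma(t)\text{ is a vertex if and only if }t=0.
\end{equation}

\subsection{Leaves}
The first notion below, and parts (1) and (2) of the next lemma, come from \cite[Section 4]{AB}.

\begin{definition}
A \emph{distinguished geodesic} is a geodesic, maximal in both directions, whose velocity at some point is a limit of vectors $\sigma'(t_n)$ with $t_n\to\infty$. A \emph{leaf} is a distinguished geodesic or the geodesic $\sigma|_{(0,\infty)}$.
\end{definition}

\begin{lemma}\label{l:leaves}
The leaves have the following properties.
\begin{enumerate}
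\item The union of the distinguished geodesics is $W\cap S^o$.
\item No leaf crosses itself or another leaf.
\item No leaf is periodic. In particular, every leaf is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma(t_n)\to q\in S^o$, a subsequence of the unit vectors $\sigma'(t_n)$ converges; so the distinguished geodesics cover $W\cap S^o$. By continuous dependence on initial conditions, each compact arc of a distinguished geodesic is a $C^1$ limit of arcs $\sigma(t_n+\cdot)$ with $t_n\to\infty$. This completes the proof of (1). It also gives (2), because a crossing of two open arcs persists under $C^1$-small perturbations and $\sigma$ is simple.

A periodic leaf $\lambda$ would be a simple closed geodesic contained in $W$. As $S^o$ is flat and oriented, $\lambda$ would be the middle circle of a Euclidean cylinder $C=(\mathbb{R}/l\mathbb{Z})\times(-r,r)\subset S^o$. On each component of $\sigma^{-1}(C)$ the second coordinate of $\sigma$ is an affine function of time, non-constant because $\sigma$ is not periodic. Thus every component is bounded. Since $\lambda\subset W$, there is a component not containing $0$. On it $\sigma$ runs from one end of $C$ to the other and crosses $\lambda$, contradicting (2).
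\end{proof}

\subsection{Edges and chords}
We now look at how the leaves pass through a triangle.

\begin{definition}
An \emph{edge} is a side, taken without its endpoints, that meets $\sigma$. A \emph{gap} is a component of $e\setminus K$, where $e$ is an edge.
\end{definition}

An edge $e$ meets $K$, so it belongs to exactly two triangles. Every leaf meeting $e$ is transversal to it. Indeed, if $\sigma$ were tangent to $e$ it would run into a vertex, against \eqref{e:vertex}; and a distinguished geodesic tangent to $e$ would contain $e$, and hence cross $\sigma$. Since distinguished geodesics are limits of arcs of $\sigma$, it follows that
\begin{equation}\label{e:dense}
\sigma\cap e\text{ is dense in }K\cap e.
\end{equation}

Let $T$ be a triangle containing $e$. The leaf through a point $x\in K\cap e$ runs across $T$ along a segment $[x,x']\subset K$ with $x'\in\partial T\setminus\overline e$. We call it the \emph{chord} of $x$ in $T$. By Lemma~\ref{l:leaves}(2), two distinct chords in $T$ can meet only at a vertex.

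\begin{lemma}\label{l:quad}
There is a finite set $Z$, containing all vertices, with the following property. Let $a\ne b$ be points of $K$ on an edge $e$ such that $[a,b]\cap Z=\emptyset$, and let $T$ be a triangle containing $e$. Then the chords $[a,a']$ and $[b,b']$ in $T$ end on the same edge, and so they are opposite sides of a convex quadrilateral $abb'a'$. Moreover, $x\mapsto x'$ is a monotone bijection of $K\cap[a,b]$ onto $K\cap[a',b']$.
\end{lemma}

\begin{proof}
It suffices to find $Z$ for one pair $(e,T)$. Identify $e$ with $(0,1)$, and let $e_0$, $e_1$ be the other two open sides of $T$, ending at $0$ and $1$ respectively. Set
\[
X_i=\{x\in\sigma\cap e\mid x'\in e_i\},\qquad s_0=\sup\bigl(X_0\cup\{0\}\bigr),\qquad s_1=\inf\bigl(X_1\cup\{1\}\bigr).
\]
Since chords do not cross, $s_0\le s_1$. By \eqref{e:vertex}, there is at most one $x\in\sigma\cap e$ for which $x'$ is a vertex. So $\sigma$ has at most one point in $(s_0,s_1)$, and by \eqref{e:dense} the same holds for $K$. Let $Z$ consist of this point, if any, of $s_0$ and $s_1$, and of the vertices.

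Then $[a,b]$ lies in $(0,s_0)$ or in $(s_1,1)$; by symmetry assume the former. Choose $x\in X_0$ larger than $a$ and $b$. Its chord separates $[a,b]$ from $\overline{e_1}$ in $T$. Hence $a'$ and $b'$ lie on $e_0$, which is an edge because it contains $x'\in\sigma$. Finally, a chord entering the quadrilateral $abb'a'$ through one of the sides $(a,b)$, $(a',b')$ meets neither $[a,a']$ nor $[b,b']$, so it leaves through the other. This gives the bijection, which is monotone because the chords are disjoint.
\end{proof}

\subsection{Chains of gaps}
We come to the main step; compare \cite[Section 4]{KE}.

\begin{proposition}\label{p:gaps}
There are only finitely many gaps.
\end{proposition}

\begin{proof}
Call a gap \emph{exceptional} if its closure meets $Z$. There are finitely many exceptional gaps. If $G=(a,b)$ is any other gap and $T$ is a triangle containing it, then Lemma~\ref{l:quad} applies and shows that $G'=(a',b')$ is a gap too. We call the quadrilateral $abb'a'$ a \emph{link} between $G$ and $G'$. A link is determined by its triangle and either one of its two gaps. Hence in the graph formed by gaps and links every gap has degree at most $2$, and only exceptional gaps can have degree less than $2$. It is enough to prove that every component of this graph is a finite path (possibly a single gap): each component then contains an exceptional gap, so there are finitely many components.

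Suppose instead that some component is a cycle or is infinite. Walking along it we obtain gaps $G_n=(a_n,b_n)$, $n\ge0$, and links $Q_n=a_nb_nb_{n+1}a_{n+1}$, with $Q_n$ and $Q_{n+1}$ on opposite sides of $G_{n+1}$. The chords $[a_n,a_{n+1}]$ follow one another along a leaf, and so do the chords $[b_n,b_{n+1}]$. Leaves are injective, so the points $a_n$ are distinct and no gap occurs more than twice among the $G_n$. As the edges have finite total length, the lengths of these gaps satisfy
\begin{equation}\label{e:shrink}
|G_n|\to0.
\end{equation}

Let $l_n$ be the length of the leaf from $b_0$ to $b_n$. Then $l_n\to\infty$. Otherwise, by Corollary~\ref{c:finite}(2), the $b_n$ would converge to a point $q\in K$ along a radius contained in the leaf. But near $q$ the sides are unions of radii, so the leaf could not cross one at every $b_n$.

Now lay the quadrilaterals $Q_0,Q_1,\dots$ isometrically in the plane, each attached to the previous one along their common gap. The points $a_n$ fall on a straight line $A$, and the points $b_n$ on another straight line. Each $Q_n$ is convex with a side on $A$, so all the $b_n$ lie in the same open half-plane bounded by $A$. The distance $h_n>0$ from $b_n$ to $A$ is therefore of the form $h_n=h_0+c\,l_n$ for some constant $c$. Since $l_n\to\infty$, we must have $c\ge0$. Thus
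\[
|G_n|\ge h_n\ge h_0>0
\]
for all $n$, contradicting \eqref{e:shrink}.
\end{proof}

\section{The Poincar\'e--Bendixson theorem}\label{s:PB}

In this section we recover $W$ from its trace on the edges, and then describe its boundary.

\begin{proposition}\label{p:polygons}
Let $\sigma\colon[0,\varepsilon)\to S^o$ be a maximal simple geodesic which is not periodic and does not tend to a pole. Then its $\omega$-limit set $W$ is a finite union of convex polygons, and $\sigma\subset W$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{s:gaps}. By Proposition~\ref{p:gaps}, we may add to $Z$ the endpoints of all gaps. Then $Z$ cuts the edges into finitely many open intervals, each contained in $K$ or disjoint from it.

Let $I$ be one of the intervals contained in $K$, and $T$ a triangle containing $I$. For $[a,b]\subset I$, Lemma~\ref{l:quad} says that $x\mapsto x'$ is a monotone bijection of $[a,b]$ onto a compact subset of an edge, and such a map is continuous. So the chords $[x,x']$ sweep out the whole quadrilateral $abb'a'$. Letting $a$ and $b$ tend to the ends of $I$, we see that
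\[
P(I,T):=\overline{\bigcup_{x\in I}[x,x']}\subset K
\]
is a convex polygon. Since $\sigma$ has zero area, $P(I,T)\setminus\sigma$ is a dense subset of $P(I,T)$. It lies in the closed set $W$, and hence $P(I,T)\subset W$.

Conversely, $\sigma$ is injective, so $\sigma([t,\infty))$ misses $Z$ for all large $t$. The first point of $\sigma|_{[t,\infty)}$ lying on a side then belongs to one of the intervals $I$, and thus $\sigma(t)$ lies in some $P(I,T)$. The finite union of these polygons is closed, so it contains $W$, and therefore equals $W$.

In particular $\sigma(t)\in W$ for large $t$. By Lemma~\ref{l:leaves}, $\sigma$ is then tangent to a distinguished geodesic. Hence all of $\sigma$, including the initial arc removed in Section~\ref{s:gaps}, lies in this geodesic and so in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume that neither (1) nor (2) holds. By Proposition~\ref{p:polygons}, $W$ contains $\sigma$ and is a finite union of convex polygons; in particular, it has non-empty interior. If $\partial W=\emptyset$ then $W=S$, because $S$ is connected. So suppose that $\partial W\neq\emptyset$.

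In a small conical disc centered at a point $q\in\partial W$, the set $W$ is a finite union of closed sectors of positive angle, not covering the disc. Hence in this disc $\partial W$ consists of a positive even number of radii. Being compact, $\partial W$ is thus a finite graph in which every vertex has positive even degree.

Near an inner point $x$ of one of these radii $W$ is a half-disc. The distinguished geodesic through $x$ is contained in $W$, so it runs along the radius. If $q$ is not a pole, the distinguished geodesics obtained in this way all pass through $q$, and they do not cross. Therefore there are exactly two radii at $q$, and they are opposite. This shows that every component of $\partial W\setminus\Sigma$ is a distinguished geodesic. None of them is a closed curve, by Lemma~\ref{l:leaves}(3), so each is a simple saddle connection. Thus every component of $\partial W$ is a graph of saddle connections with at least one pole.

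Finally, deleting a spike would split such a graph into two graphs, each having exactly one vertex of odd degree. This is impossible, because the sum of the degrees in a finite graph is even. So there are no spikes, and (3) holds.
\end{proof}

\end{document}
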